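\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Drifting parties for weak bias and the threshold for coherent drift\\ in a compromise model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study coherent drift of political parties in the bounded confidence model with self-incitement bias $\beta$. Drifting parties were known to exist only just below $\beta=2$, where their amplitude is small. We construct a locally unique drifting party for all sufficiently small $\beta>0$ and determine its shape, its speed, and the exponentially small background on which it travels, including the prefactor. For $\beta\geq2$, we show that no drifting party exists and that uniform distributions attract all square-summable perturbations that keep populations nonnegative. The proofs use a contraction built from the mass fluxes over one step of the drift, an explicit analysis of the passage near one-site parties, and a quadratic Lyapunov function.
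\end{abstract}

\section{Introduction}

In bounded confidence models, agents compromise only when their opinions are already close \cite{HK}. Populations then split into clusters, or parties, whose formation and spacing have been studied in \cite{BN,BS}. Asymmetries in the interaction can set clusters in motion; see \cite{HK,ZP} for opinion dynamics and \cite{PKEK} for a related model of bacterial aggregation. One would like to know whether a moving party keeps its shape for all times.

Cannon, Bondurant, Whyte, and Scheel \cite{CBWS} studied this question for the lattice equation
\begin{equation}\label{e:lde}
\dot P_n=f_n(P):=2P_{n-1}P_{n+1}-P_n(P_{n-2}+P_{n+2})+\beta(P_{n+1}^2-P_n^2),\qquad n\in\Z .
\end{equation}
Here $P_n\geq0$ is the population holding opinion $n$, and $\beta>0$ measures self-incitement. Their main theorem gives a locally unique solitary wave on a constant background for $\beta$ slightly less than $2$. It has relative amplitude $\O(2-\beta)$ and is found on a nonlocal center manifold \cite{FS}. For weak bias, they derived the leading-order speed $2\beta M/\pi$ of a party of mass $M$, and they observed numerically that solitary waves persist on an exponentially small background. They singled out a proof of existence in that regime, together with the speed and the size of the background, as a major open question.

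We answer this question and also settle the range $\beta\geq 2$. In summary:
\begin{enumerate}
\item For all small $\beta>0$ there is a locally unique drifting party, close to an explicit compactly supported profile (Theorem \ref{t:small}).
\item Its speed $c$, mass $M$, and background $m$ satisfy
\[
\frac Mc=\frac{\pi}{2\beta}+2\log\frac{2\pi}{\beta}-2-\frac\pi2+o(1),\qquad
\frac mM\sim\frac{e^{2+\pi/4}}{4\pi^2}\,\beta^2e^{-\pi/(2\beta)}.
\]
The first correction to the speed is therefore of order $\beta^2|\log\beta|$, rather than the order $\beta^{3/2}$ suggested in \cite{CBWS}.
\item For $\beta\geq2$ there are no drifting parties of any amplitude, and uniform states are globally stable (Theorem \ref{t:large}).
\item Nonconstant periodic traveling waves exist precisely when $0<\beta<2$ (Theorem \ref{t:large}). There is no drifting party on the zero background for any $\beta>0$ (Proposition \ref{p:pos}).
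\end{enumerate}
The computations in \cite{CBWS} indicate that drifting parties exist for every $\beta\in(0,2)$. We do not prove this. Intermediate values of $\beta$ remain open.

Technically, we view a traveling wave as a fixed point of the flow composed with a shift, as in \cite{CMS}. That map does not contract in $\ell^\infty$, because the background is unstable. We therefore use it only at a few sites near the party, and update all other sites through the first integral found in \cite{CBWS}. The leading-order drift equation is also from \cite{CBWS}, as is the observation that passing a one-site party is a slow transcritical passage in the sense of \cite{KS}. We treat this passage with an integrating factor and need no invariant manifolds. The Lyapunov function comes from systematic summation by parts, in the spirit of \cite{JM}; see \cite{MRSS} for Lyapunov functions of a related lattice equation.

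\paragraph{Outline.} We collect general facts on traveling waves in \S\ref{s:prelim}. Weak bias is treated in \S\ref{s:small} and the threshold $\beta=2$ in \S\ref{s:large}. Open problems are discussed in \S\ref{s:disc}.

\section{The biased model: fluxes, tails, and background}\label{s:prelim}

The vector field in \eqref{e:lde} is polynomial on $\ell^\infty$, and on $m+\ell^2$ for each constant $m$. Its local flow preserves nonnegativity, since all loss terms in $f_n$ contain the factor $P_n$. It has the conservation form
\begin{equation}\label{e:flux}
\dot P_n=F_{n+1}-F_n,\qquad F_n=\beta P_n^2+P_{n-2}P_n-P_{n-1}P_{n+1}.
\end{equation}
By a \emph{traveling wave} we mean a solution $P_n(t)=Q(n+ct)$ with $c\neq0$ and $Q\in C^1(\R)$ bounded and nonnegative. Thus
\begin{equation}\label{e:tw}
cQ'(\xi)=2Q(\xi-1)Q(\xi+1)-Q(\xi)\big(Q(\xi-2)+Q(\xi+2)\big)+\beta\big(Q(\xi+1)^2-Q(\xi)^2\big).
\end{equation}
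A \emph{drifting party} is a nonconstant traveling wave with $Q(\xi)\to m$ as $\xi\to\pm\infty$. We call $m$ its background and $M=\int_\R(Q-m)$ its mass. Equation \eqref{e:tw} is invariant under translations and under $(Q,c)\mapsto(\lambda Q,\lambda c)$. By \eqref{e:flux}, the quantity
\begin{equation}\label{e:int}
cQ(\xi)-\int_\xi^{\xi+1}\big(\beta Q(s)^2+Q(s-2)Q(s)-Q(s-1)Q(s+1)\big)\,ds
\end{equation}
is independent of $\xi$.

\begin{Lemma}[Small tails converge]\label{l:tail}
Let $Q$ be Lipschitz with $0\leq Q\leq\omega$ on $[R,\infty)$, and let it solve \eqref{e:tw} for $\xi>R+2$. If $(8+4\beta)\omega\leq|c|$, then $Q(+\infty)$ exists and $|Q(\xi)-Q(+\infty)|\leq C\omega\,2^{-(\xi-R)/2}$ for $\xi\ge R$, with an absolute constant $C$. The analogous statement holds on $(-\infty,R]$.
\end{Lemma}

\begin{proof}
The right side of \eqref{e:tw} is bounded by $(2+\beta)\omega^2$. It is also bounded by $(4+2\beta)\omega\sup_{[\xi-2,\xi+2]}|Q'|$. Hence $|Q'|\leq\omega/4$ for $\xi>R+2$, and this bound is halved with every further step of length $2$.
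\end{proof}

\begin{Proposition}[A background is necessary]\label{p:pos}
For any $\beta>0$, every drifting party has $m>0$ and $Q>0$.
\end{Proposition}

\begin{proof}
Suppose $m=0$. Then $Q$ is integrable by Lemma \ref{l:tail}, and \eqref{e:int} vanishes. Integration gives $c\int Q=\beta\int Q^2$, so $c>0$. Now $cQ'\geq-kQ$ with the integrable function $k=Q(\cdot-2)+Q(\cdot+2)+\beta Q$. So $Q$ stays away from zero to the right of any point where it is positive, a contradiction.

If $Q(\xi)=0$, then $Q'(\xi)=0$, and \eqref{e:tw} forces $Q(\xi+1)=0$. Iterating gives $m=0$, which we have excluded.
\end{proof}

\section{Small bias regime}\label{s:small}

\subsection{Statement of main result}

The limiting profile is
\[
Q_*(\xi)=\frac1{1+\tan(\pi|\xi|/2)}\quad\text{for }|\xi|<1,\qquad Q_*(\xi)=0\quad\text{for }|\xi|\geq1 .
\]
It satisfies $Q_*(\xi)+Q_*(\xi+1)=1$ on $[-1,0]$, so it describes a party of mass one that occupies at most two sites at any time.

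\begin{Theorem}\label{t:small}
There are $\delta,\beta_0>0$ such that for each $0<\beta<\beta_0$ there is exactly one traveling wave $(Q,c)$ with $c>0$ and
\begin{equation}\label{e:class}
Q(\pm\tfrac12)=\tfrac12,\qquad\|Q-Q_*\|_\infty\leq\delta,\qquad Q(\xi)\leq\delta\beta\ \text{ for }|\xi|\geq\tfrac52 .
\end{equation}
It is a positive drifting party and converges exponentially to its background $m>0$. As $\beta\to0$, we have $\|Q-Q_*\|_\infty=\O(\sqrt\beta)$, $M=1+\O(\beta)$, and
\begin{align}
\frac Mc&=\frac{\pi}{2\beta}+2\log\frac{2\pi}{\beta}-2-\frac\pi2+\O\big(\sqrt\beta\,|\log\beta|\big),\label{e:speed}\\
\frac mM&=e^{-\pi/4}e^{-M/c}\big(1+\O(\sqrt\beta)\big)
=\frac{e^{2+\pi/4}}{4\pi^2}\,\beta^2e^{-\pi/(2\beta)}\Big(1+\O\big(\sqrt\beta\,|\log\beta|\big)\Big).\label{e:back}
\end{align}
\end{Theorem}

The first condition in \eqref{e:class} only fixes translation and scaling. Rescaling gives a drifting party on any prescribed background $m>0$.

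\begin{Remark}
Formula \eqref{e:speed} gives $c/M=\frac2\pi\beta-\frac8{\pi^2}\beta^2|\log\beta|+\O(\beta^2)$. For moderate $\beta$ it is hard to distinguish from the numerical fit $\frac2\pi\beta-0.467\beta^{3/2}$ of \cite{CBWS}. At $\beta=0.05$ and $\beta=0.1$, the explicit terms in \eqref{e:speed} give $c/M=0.0267$ and $0.0490$, while the fit gives $0.0266$ and $0.0489$.
\end{Remark}

The proof proceeds as follows. We first follow a party while it moves by one site. We then define a contraction and show that its fixed point is a drifting party. Finally, we sharpen the estimates at the fixed point and compute $c$ and $m$.

We take $\delta$ small and then $\beta$ small in terms of $\delta$, in particular $\beta\leq\delta^2$. Positive constants $C,\gamma$ and the constants in $\O$-terms are independent of $\delta$ and $\beta$. We write $\E$ for any term of size $\O(e^{-\gamma/\beta})$ and set
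\[
\eta=\delta\beta,\qquad h(t)=\beta+e^{-t/3},\qquad S(x)=x^2+(1-|x|)^2 .
\]
Note that $\int_0^{3/\beta}h\leq6$ and that $\frac12\leq S\leq1$ on $[-1,1]$. We often use two facts about $\dot u=-k(t)u+g(t)$ with $k\geq0$, and their one-sided versions for $u\geq0$:
\begin{itemize}
\item[(D1)] $|u(t)|+\int_0^tk|u|\leq|u(0)|+\int_0^t|g|$.
\item[(D2)] If $k\geq\frac15$ on an interval of length at least $\gamma/\beta$ and $u=\O(1)$ at its left end, then $|u|\leq\E+5\sup|g|$ at its right end.
\end{itemize}

\subsection{One step of the drift}

Consider the closed convex set
\[
\B=\big\{P\in\ell^\infty:\ P_0=P_1=\tfrac12,\quad 0\leq P_{-1},P_2\leq\delta,\quad 0\leq P_n\leq\eta\text{ for all other }n\big\}.
\]
We abbreviate $(z,a,p,b,w)=(P_{-2},P_{-1},P_0,P_1,P_2)$, so that
\begin{equation}\label{e:core}
\begin{aligned}
\dot z&=-pz+2aP_{-3}-zP_{-4}+\beta(a^2-z^2),&\qquad
\dot w&=-pw+2bP_3-wP_4+\beta(P_3^2-w^2),\\
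\dot a&=-ab+2pz-aP_{-3}+\beta(p^2-a^2),&
\dot b&=-ab+2pw-bP_3+\beta(w^2-b^2),\\
\dot p&=2ab-p(z+w)+\beta(b^2-p^2).
\end{aligned}
\end{equation}
The mass and first moment of these five sites are
\[
\mu=z+a+p+b+w,\qquad x=(b+2w)-(a+2z).
\]
With $\Sigma=a^2+p^2+b^2$, they satisfy
\begin{equation}\label{e:mom}
\dot\mu=\mathcal R_1,\qquad\dot x=-\beta\Sigma+\mathcal R_2,
\end{equation}
where $\mathcal R_1=F_3-F_{-2}$ and $\mathcal R_2=2F_3+2F_{-2}+bP_3-aP_{-3}-\beta w^2$. Both remainders are fixed linear combinations of
\begin{equation}\label{e:rem}
aP_{-3},\quad bP_3,\quad zP_{-4},\quad wP_4,\quad\beta z^2,\quad\beta w^2,\quad\beta P_3^2 .
\end{equation}
We write $x^\pm=\max(\pm x,0)$.

\begin{Lemma}\label{l:step}
For $P(0)\in\B$, the solution exists up to a first time $T_1<3/\beta$ at which $x=-\frac58$. On $[0,T_1]$,
\begin{gather}
p\geq\tfrac13,\qquad z\leq C\beta,\qquad w\leq C\delta h,\qquad P_n\leq C\eta\ \text{ for }|n|\geq3,\label{e:size}\\
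(a,p,b)=(x^-,1-|x|,x^+)+\O(\delta),\qquad\dot x=-\beta\big(S(x)+\O(\delta)\big),\qquad z=\beta a^2/p+\O(\eta).\label{e:slow}
\end{gather}
There is exactly one $T\in[0,T_1]$ with $a(T)=p(T)$. At this time $x=-\frac12+\O(\delta)$, $b\leq C\eta$, and $\dot a-\dot p\geq\beta/5$.
\end{Lemma}

\begin{proof}
We work on the maximal interval starting at $0$ on which
\[
t\leq3/\beta,\quad x\geq-\tfrac58,\quad p\geq\tfrac13,\quad\mu\leq2,\quad P_{\pm3}\leq\beta,\quad P_n\leq2\eta\ \text{ for }|n|\geq4 .
\]
There $\dot z\leq-z/3+C\beta$ and $\dot w\leq-w/3+C\beta$. Hence $z\leq C\beta$ and $\int(z+w)\leq C$. From $\dot P_{\pm3}\leq4\eta P_{\pm2}+C\beta^3$ we get $P_{\pm3}\leq C\eta$. This in turn gives $w\leq\delta e^{-t/3}+C\eta$. For $|n|\geq4$ it gives $\dot P_n\leq C\eta^2$, so $P_n\leq\eta+C\delta\eta$. Consequently $\mathcal R_j=\O(\eta)$ and $\mu=1+\O(\delta)$.

By \eqref{e:core}, both $a+2z$ and $b+2w$ have derivative $-ab+\O(\beta)$. Their minimum $y$ therefore satisfies $\dot y\leq-y^2/4+C\beta$ almost everywhere on the set where $y\geq4\max(z,w)$. It follows that
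\begin{equation}\label{e:y}
y\leq C\big(a(0)+\sup(z+w)+\sqrt\beta\big)\leq C\delta .
\end{equation}
Since $a+2z=x^-+y$ and $b+2w=x^++y$, we obtain the first two relations in \eqref{e:slow}. As $x(0)=\frac12+\O(\delta)$, they show that $t\leq(\frac94+C\delta)/\beta$ and $p\geq\frac38-C\delta$ on our interval. Thus the interval can only end with $x=-\frac58$.

Next, $\dot a,\dot p=\O(\delta)$. Hence $u=z-\beta a^2/p$ satisfies $\dot u=-pu+\O(\eta)$ and $u(0)=\O(\eta)$. This proves the last relation in \eqref{e:slow}.

By \eqref{e:slow}, $a-p$ changes sign on $[0,T_1]$, and $x=-\frac12+\O(\delta)$ at each of its zeros. While $x\leq-\frac14$ we have $a\geq\frac15$ and $w\leq C\eta$. So (D2) gives $b\leq C\eta$ at each zero, and there
\[
\dot a-\dot p=3pz+\beta p^2+\O(\eta)\geq\beta/5 .
\]
In particular the zero is unique.
\end{proof}

We call the part of $[0,T]$ on which $x\leq-\frac14$ the \emph{final phase}. Both its starting time and its length are at least $\gamma/\beta$. On it, $a\geq\frac15$, $b=\O(\delta)$, and $h\leq2\beta$. Changing variables from $t$ to $x$ in \eqref{e:slow}, we also find
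\begin{equation}\label{e:damp}
\int_0^Tb\,dt\geq\frac\gamma\beta,\qquad
\int_0^Tz\,dt=\int_0^{1/2}\frac{s^2\,ds}{(1-s)S(s)}+\O(\delta)\geq\frac1{30},
\end{equation}
because the last integrand is at least $s^2$.

\subsection{Existence and uniqueness by contraction}

For $P(0)\in\B$, define
\[
\F_n=\int_0^TF_n\,dt,\qquad\kappa=P_3(T)-\F_4,\qquad r_n=P_n(0)-\kappa-\F_n .
\]
By \eqref{e:flux},
\begin{equation}\label{e:r}
r_{n+1}-r_n=P_{n+1}(0)-P_n(T).
\end{equation}
So the solution is shifted by exactly one site after time $T$ if all $r_n$ vanish. This suggests the map
\[
\Phi(P(0))_n=\begin{cases}\frac12,&n=0,1,\\ P_{n-1}(T),&n=-3,-2,-1,2,3,\\ \max(0,\kappa+\F_n),&|n|\geq4.\end{cases}
\]

\begin{Proposition}\label{p:contr}
The map $\Phi$ sends $\B$ into itself and is a contraction in $\ell^\infty$.
\end{Proposition}

\begin{proof}
\emph{Invariance.} We have $z(T),b(T)\leq C\beta\leq\delta$. In the final phase, $\dot P_{-3}\leq-P_{-3}/5+C\beta^2$ and $\dot w\leq-w/3+C\delta\eta$. So $P_{-3}(T),w(T)\leq C\delta\eta$ by (D2). On all of $[0,T]$,
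\[
\dot P_{-4}\leq-zP_{-4}+C\eta^2,\qquad\dot P_3\leq-bP_3+C\delta\eta h,\qquad|F_n|\leq C\delta\eta h\ \text{ for }|n|\geq4 .
\]
With \eqref{e:damp}, this gives $P_{-4}(T)\leq(e^{-1/30}+C\delta)\eta$ and $P_3(T)+|\F_n|\leq C\delta\eta$ for $|n|\geq 4$. Hence $\Phi(\B)\subset\B$.

\emph{The linearized flow is bounded.} Move $P(0)$ at unit speed along a segment in $\B$, and denote derivatives along the segment by a prime. Then $v=P'$ solves $\dot v=Df(P)v$ with $\|v(0)\|_\infty=1$. Set
\[
N(t)=\sup_{s\leq t}\|v(s)\|_\infty,\qquad I(t)=1+\int_0^thN .
\]
By \eqref{e:size}, $P_k=\O(h)$ for $|k|\geq2$. Up to errors $\O(hN)$, the linearized equations therefore read
\begin{equation}\label{e:lin}
\begin{gathered}
\dot v_n=0\quad(|n|\geq4),\qquad\dot v_{\pm3}=-P_{\pm1}v_{\pm3},\qquad\dot v_{\pm2}=-pv_{\pm2}+2P_{\pm1}v_{\pm3},\\
\dot v_1=-av_1-bv_{-1}+2pv_2-bv_3 .
\end{gathered}
\end{equation}
Applying (D1) to the first three equations in turn, we find
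\[
\sup_{|n|\geq2}|v_n(t)|+\int_0^t\big(a|v_{-3}|+b|v_3|+|v_{-2}|+|v_2|\big)\leq CI(t).
\]
By \eqref{e:mom} and \eqref{e:rem}, the time derivatives of $\mu'$ and $x'$ are $\O(a|v_{-3}|+b|v_3|+hN)$. Hence $|\mu'|+|x'|\leq CI$, and so $v_{-1}=v_1+\O(I)$. The last equation in \eqref{e:lin} becomes
\[
\dot v_1=-(a+b)v_1+b\,\O(I)+g,\qquad\int_0^t|g|\leq CI(t).
\]
Since $I$ is increasing and $\int_0^tb(s)\exp(-\int_s^t(a+b))\,ds\leq1$, we get $|v_1|\leq CI$. The bounds on $x'$ and $\mu'$ then control $v_{-1}$ and $v_0$. Thus $N\leq CI$, and Gronwall's inequality gives $N(T)\leq C$.

\emph{Contraction.} With this bound, \eqref{e:size} gives on $[0,T]$
\[
\dot v_{-4}=-zv_{-4}+\O(\eta),\qquad\dot v_3=-bv_3+\O(\delta h),\qquad F_n'=\O(\delta h)\ \text{ for }|n|\geq4 .
\]
So $|v_{-4}(T)|\leq e^{-1/30}+C\delta$ and $|v_3(T)|\leq C\delta$, by \eqref{e:damp}. In the final phase, \eqref{e:lin} and (D2) show first that $v_{-3},v_2=\O(\delta)$ throughout its second half, and then that $v_{-2}(T),v_1(T)=\O(\delta)$.

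It remains to account for the variation of $T$. By Lemma \ref{l:step} and the implicit function theorem, $T$ is $C^1$ along the segment, with $|T'|\leq C/\beta$. At time $T$ we have $F_n=\O(\eta)$ for $|n|\geq4$ and $\dot P_n=\O(\eta)$ for $n=-4,-3,-2,1,2,3$. For $n=-2$ this is the last relation in \eqref{e:slow}. For the other $n$ it follows from \eqref{e:size} and $b(T)\leq C\eta$. The variation of $T$ thus adds only $\O(\delta)$ to the derivatives of these $P_n(T)$ and $\F_n$. Taking positive parts does not increase Lipschitz constants, so $\Phi$ has Lipschitz constant at most $e^{-1/30}+C\delta<1$.
\end{proof}

From now on $P(0)$ is the fixed point of $\Phi$. We set
\[
c=1/T\geq\beta/3,\qquad Q(n-\tfrac12+ct)=P_n(t)\quad\text{for }0\leq t<T .
\]

\begin{Proposition}\label{p:wave}
The pair $(Q,c)$ is a positive drifting party that converges exponentially to its background $m>0$, and $\kappa=m(1-\beta Tm)$. Every traveling wave with positive speed that satisfies \eqref{e:class} coincides with it.
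\end{Proposition}

\begin{proof}
We show that all $r_n$ vanish. For $|n|\geq4$ we have $r_n\geq0$, and $r_n>0$ implies $P_n(0)=0$. By \eqref{e:r},
\begin{equation}\label{e:prop}
|n|\geq4\ \text{ and }\ r_n>0\quad\Longrightarrow\quad r_{n-1}=r_n+P_{n-1}(T)\geq r_n .
\end{equation}
Since $\kappa+\F_4=P_3(T)\geq0$, we have $r_4=0$. So $r_n=0$ for all $n\geq4$. Hence $Q$ is Lipschitz on $[\frac72,\infty)$ and solves \eqref{e:tw} for $\xi>\frac{11}2$. Lemma \ref{l:tail} with $\omega=C\eta$ gives a limit $m_+\in[0,C\eta]$. Letting $n\to\infty$ in $r_n=0$ yields $\kappa=m_+(1-\beta Tm_+)\geq0$.

Suppose $r_k>0$ for some $k\leq-4$. By \eqref{e:prop}, $r_n\geq r_k$ and $P_n(0)=0$ for all $n\leq k$. Moreover $P_n(T)=r_n-r_{n+1}$ is summable over $n<k$, because $r$ is bounded. Since $\dot P_n\geq-C\beta P_n$ for these $n$, we get $\sup_tP_n(t)\leq CP_n(T)\to0$ as $n\to-\infty$. Then $\F_n\to0$ and $r_n\to-\kappa\leq0$, a contradiction.

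So $r_n=0$ for $|n|\geq4$. By \eqref{e:r} and the definition of $\Phi$, it follows that $r_n=0$ for all $n\neq0$. Finally,
\[
r_1-r_0=\tfrac12-p(T)=\tfrac12-a(T)=r_0-r_{-1},
\]
so $r_0=0$ as well. Thus $P_n(T)=P_{n+1}(0)$ for all $n$, and $Q$ is a traveling wave. Lemma \ref{l:tail} gives a limit $m_-\in[0,C\eta]$ at $-\infty$, with $\kappa=m_-(1-\beta Tm_-)$. Since $\beta T\leq3$, this equation has only one root in $[0,C\eta]$. Hence $m_-=m_+$. Positivity follows from Proposition \ref{p:pos}.

Now let $(\tilde Q,\tilde c)$ satisfy \eqref{e:class} with $\tilde c>0$. The solution $\tilde Q(n-\frac12+\tilde ct)$ starts in $\B$. It has $p\geq\frac12-\delta$ on $[0,1/\tilde c]$, whereas $p=\frac38+\O(\delta)$ at its time $T_1$. So $1/\tilde c<T_1$. Since $a=p$ at time $1/\tilde c$, this is its time $T$. By \eqref{e:r} its $r_n$ are all equal, and $r_4=0$ by the definition of $\kappa$. Its initial value is therefore the fixed point of $\Phi$.
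\end{proof}

\subsection{Shape of the party and its tails}

\begin{Lemma}\label{l:sharp}
We have $Q=\E$ on $[\frac32,\infty)$ and $Q=\O(\beta^2)$ on $(-\infty,-\frac52]$. Moreover $M=1+\O(\beta)$, and
\begin{equation}\label{e:mass}
\mu(t)=M+\O(\beta^2),\qquad\int_0^T|\mathcal R_2|\,dt=\O(\beta^2),\qquad x(T)=x(0)-M+\O(\beta^2).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\omega$ be the supremum of $P_n(t)$ over $n\geq3$ and $t\in[0,T]$. We repeat the invariance estimates in Proposition \ref{p:contr}, keeping one factor $\omega$. This gives
\[
w(T)+P_3(T)\leq\E+C\delta\omega,\qquad|\F_n|\leq C\delta\omega\quad(n\geq4),\qquad\dot P_n\leq C\delta h\omega\quad(n\geq3).
\]
Since $P_3(0)=w(T)$ and $P_n(0)=\kappa+\F_n$, we conclude that $\omega\leq\E+C\delta\omega$. So $\omega=\E$, and also $\kappa,m=\E$. Now $\dot w\leq-w/3+\E$, so $w=\E$ in the final phase, and (D2) gives $b(T)=\E$. As $w(0)=b(T)$, we have $w=\E$ on all of $[0,T]$.

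Let $\omega_-$ be the supremum of $P_n(t)$ over $n\leq-4$ and $t\in[0,T]$. For such $n$, we have $|\F_n|\leq C\delta\omega_-$ and $\dot P_n\leq C\eta\omega_-+C\beta^3$. So $\omega_-\leq\kappa+C\delta\omega_-+C\beta^2$, that is, $\omega_-=\O(\beta^2)$. Then $\dot P_{-3}\leq-aP_{-3}+C\beta^3$ and $P_{-3}(0)=P_{-4}(T)$. By (D1),
\[
\sup_t P_{-3}+\int_0^TaP_{-3}\,dt=\O(\beta^2).
\]
Every term in \eqref{e:rem} is therefore $\O(\beta^2)$ and has integral $\O(\beta^2)$. In particular $\mu(t)=\mu(0)+\O(\beta^2)$. Lemma \ref{l:tail} gives $M=\frac1T\int_0^T\mu\,dt+\O(\beta^2)$, and $\mu(0)=1+\O(\beta)$ because $a(0)=z(T)=\O(\beta)$. Finally, the shift relation gives $x(T)=x(0)-\mu(0)+3z(0)+2P_3(0)$, where $z(0)=P_{-3}(T)=\O(\beta^2)$.
\end{proof}

Now \eqref{e:y} yields $y=\O(\sqrt\beta)$, and $\dot a,\dot p=\O(\sqrt\beta)$. The argument that gave \eqref{e:slow} then gives
\begin{equation}\label{e:slow2}
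\begin{gathered}
(a,p,b)=(x^-,1-|x|,x^+)+\O(\sqrt\beta),\qquad\dot x=-\beta\big(S(x)+\O(\sqrt\beta)\big),\\
z=\beta\,\frac{(x^-)^2}{1-|x|}+\O(\beta^{3/2}).
\end{gathered}
\end{equation}
Introduce
\[
\Theta(x)=\int_0^x\frac{ds}{S(s)}=\arctan\frac x{1-|x|}.
\]
Then $\frac d{dt}\Theta(x)=-\beta(1+\O(\sqrt\beta))$, while $x(0)=\frac12+\O(\beta)$ and $x(T)=-\frac12+\O(\beta)$. Hence $\beta T=\frac\pi2+\O(\sqrt\beta)$, and $\Theta(x(t))=-\frac\pi2\xi+\O(\sqrt\beta)$ with $\xi=ct-\frac12$. Inserting this into \eqref{e:slow2} gives $\|Q-Q_*\|_\infty=\O(\sqrt\beta)$. Together with Lemma \ref{l:sharp}, this shows that $Q$ satisfies \eqref{e:class}. Only \eqref{e:speed} and \eqref{e:back} remain to be proved.

Those formulas are invariant under scaling, so we now rescale to $M=1$. This changes amplitudes and times by factors $1+\O(\beta)$. It preserves Lemma \ref{l:sharp}, \eqref{e:slow2}, and the relations $P_n(0)=\kappa+\F_n$ and $\kappa=m(1-\beta Tm)$. We need relative, not just absolute, control of the wake.

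\begin{Lemma}\label{l:log}
For $\xi\geq\frac12$,
\begin{equation}\label{e:log}
c\,(\log Q)'(\xi)=-Q(\xi-2)-\beta Q(\xi)+\E .
\end{equation}
Moreover $Q(\frac{11}2)=m(1+\E)$.
\end{Lemma}

\begin{proof}
With $\rho(\xi)=Q(\xi+1)/Q(\xi)$ and $A(\xi)=2Q(\xi-1)+\beta Q(\xi+1)$, equation \eqref{e:tw} reads
\[
c(\log Q)'=-Q(\xi-2)-Q(\xi+2)-\beta Q+\rho A .
\]
In particular,
\[
\log\rho(\xi)\leq\frac1c\int_\xi^{\xi+1}\big(\rho(s)A(s)-Q(s-2)\big)\,ds .
\]
On $[\frac52,\infty)$ we have $A=\E$. So if $\xi\geq\frac52$ and $\rho\leq2$ on $[\xi,\infty)$, then $\log\rho(\xi)\leq\E$. Since $m>0$, we know that $\rho(+\infty)=1$. By continuity, $\rho\leq2$ on all of $[\frac52,\infty)$.

Next let $\frac12\leq\xi\leq\frac52$, and suppose that $\rho\leq\beta$ on $[\xi,\frac52)$, which is vacuous for $\xi=\frac52$. The interval $[\xi-2,\xi-1]$ overlaps $[-1,1]$ in length at least $\frac12$, and $Q$ is close to $Q_*$. Hence $\log\rho(\xi)\leq C-\gamma/\beta$. By continuity again, $\rho=\E$ on $[\frac12,\frac52]$. Thus $\rho A=\E$ for all $\xi\geq\frac12$, which proves \eqref{e:log}.

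In particular $(\log Q)'=\E$ for $\xi\geq\frac72$, so $\F_6=\O(TQ(\frac{11}2)^2)$. The last claim now follows from $Q(\frac{11}2)=\kappa+\F_6$.
\end{proof}

We integrate \eqref{e:log} over $[\frac12,\frac{11}2]$ and use $Q(\frac12)=\frac12+\O(\beta)$ and $a+p+b=1-z+\O(\beta^2)$. This gives
\[
\log m=-\log2-\int_0^T(a+p+b+\beta b)\,dt+\O(\beta)=-T-\log2+\int_0^T(z-\beta b)\,dt+\O(\beta).
\]
By \eqref{e:slow2}, the last integral equals, up to $\O(\sqrt\beta)$,
\[
\int_0^{1/2}\Big(\frac{s^2}{1-s}-s\Big)\frac{ds}{S(s)}=\int_0^{1/2}\Big(\frac1{1-s}-\frac1{S(s)}\Big)ds=\log2-\frac\pi4 .
\]
This proves the first equality in \eqref{e:back}. The second will follow from \eqref{e:speed}.

\subsection{Corner dynamics and the drift speed}

Let $t_0$ be the time at which $x=0$, when the party is close to a one-site equilibrium. The logarithm in \eqref{e:speed} comes from the smaller of the two neighbors $a$ and $b$.

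\begin{Lemma}\label{l:corner}
Up to errors $\O(\sqrt\beta)$,
\[
\int_0^{t_0}a\,dt=\frac12\log\frac\pi{2\beta}-\log2-\int_0^{1/2}\frac{s\,ds}{S(s)},\qquad\int_{t_0}^Tb\,dt=\log2 .
\]
\end{Lemma}

\begin{proof}
By \eqref{e:log}, $\dot b=-b(a+\beta b+\E)$. Since $a=b-x-2z+\E$, this is the Bernoulli equation
\[
\dot b=\ell b-(1+\beta)b^2,\qquad\ell=x+2z+\E .
\]
Set $G(t)=\exp\int_{t_0}^t\ell$ and $H=G/b$. Then
\[
\dot H=(1+\beta)G=(1+\beta)bH .
\]
In terms of $\tau=\sqrt\beta\,(t-t_0)$, the estimates \eqref{e:slow2}, $S(x)=1+\O(|x|)$, and $S\geq\frac12$ give
\[
\log G=-\tfrac12\tau^2+\O\big(\sqrt\beta\,(1+|\tau|^3)\big),\qquad\log G\leq C-\tfrac15\tau^2 .
\]
Hence $G=e^{-\tau^2/2}+\O(\sqrt\beta\,(1+|\tau|^3)e^{-\tau^2/5})$. Both $t_0$ and $T-t_0$ exceed $\gamma/\beta$, so $H(0)=\E$ and
\[
\frac1{b(t_0)}=H(t_0)=\sqrt{\frac\pi{2\beta}}\,\big(1+\O(\sqrt\beta)\big),\qquad H(T)=2H(t_0)\big(1+\O(\sqrt\beta)\big).
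\]
The claims now follow from \eqref{e:slow2} and
\[
\int_0^{t_0}(a+\beta b)\,dt=\log\frac{b(0)}{b(t_0)}+\E,\qquad(1+\beta)\int_{t_0}^Tb\,dt=\log\frac{H(T)}{H(t_0)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{e:speed}]
By \eqref{e:mass}, $x(0)=\frac12+\zeta$ and $x(T)=-\frac12+\zeta+\O(\beta^2)$ with $\zeta=\O(\beta)$. As $\Theta$ is odd, $\Theta(x(0))-\Theta(x(T))=\frac\pi2+\O(\beta^2)$. Integrating $\frac d{dt}\Theta(x)=(-\beta\Sigma+\mathcal R_2)/S$, we find
\begin{equation}\label{e:T}
T=\frac\pi{2\beta}+\int_0^T\frac{S-\Sigma}S\,dt+\O(\beta).
\end{equation}

On $[0,t_0]$ we have $b=x+a+\O(\beta^{3/2})$ and $p=1-x-2a+\O(\beta^{3/2})$. Therefore
\[
\frac{S-\Sigma}S=\frac{4-6x}S\,a+\O(a^2+\beta^{3/2})=4a+\frac{2-8x}S\,xa+\O(a^2+\beta^{3/2}).
\]
The equation for $\dot a$ in \eqref{e:core} gives $xa=\beta(1-x)^2-\dot a+\O(a^2+\beta^{3/2})$. Since $a=\O(\sqrt\beta)$ and $\dot x=\O(\beta)$, the term with $\dot a$ contributes $\O(\sqrt\beta)$ after an integration by parts. Lemma \ref{l:corner} gives $\int_0^{t_0}a^2=\O(\sqrt\beta\,|\log\beta|)$. Thus
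\[
\int_0^{t_0}\frac{S-\Sigma}S\,dt=4\int_0^{t_0}a\,dt+\int_0^{1/2}\frac{(2-8s)(1-s)^2}{S(s)^2}\,ds+\O\big(\sqrt\beta\,|\log\beta|\big).
\]

On $[t_0,T]$ put $s=-x$. Then $a=s+b-2z+\E$ and $p=1-s-2b+z+\O(\beta^2)$, so
\[
\frac{S-\Sigma}S=4b+\frac{6s-2}S\,z+\O(sb+b^2+\beta^2).
\]
Here $b=\O(\sqrt\beta)$, so $sb+b^2\leq ab+C\sqrt\beta\,b$. Also $\int_{t_0}^Tab\leq b(t_0)+\E=\O(\sqrt\beta)$. With Lemma \ref{l:corner} and \eqref{e:slow2}, we obtain
\[
\int_{t_0}^T\frac{S-\Sigma}S\,dt=4\log2+\int_0^{1/2}\frac{(6s-2)s^2}{(1-s)S(s)^2}\,ds+\O(\sqrt\beta).
\]

Inserting both contributions into \eqref{e:T} gives
\[
T=\frac\pi{2\beta}+2\log\frac\pi{2\beta}+J+\O\big(\sqrt\beta\,|\log\beta|\big),
\]
where the substitution $u=s/(1-s)$ evaluates the constant:
\begin{align*}
J&=\int_0^{1/2}\Big(-\frac{4s}S+\frac{(2-8s)(1-s)^2}{S^2}+\frac{(6s-2)s^2}{(1-s)S^2}\Big)ds\\
&=\int_0^1\Big(\frac4{1+u}-\frac2{1+u^2}-\frac{8u}{(1+u^2)^2}\Big)du=4\log2-\frac\pi2-2 .
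\end{align*}
Since $T=M/c$, this is \eqref{e:speed}, and the proof of Theorem \ref{t:small} is complete.
\end{proof}

\section{Large bias regime}\label{s:large}

\subsection{Statement of main result}

It was shown in \cite{CBWS} that positive uniform states are linearly stable exactly when $\beta\geq2$. Nonlinear stability under small localized perturbations was suspected there for $\beta>2$. Linear stability alone does not exclude waves of large amplitude. The next result excludes them and includes the critical value.

\begin{Theorem}\label{t:large}
\leavevmode
\begin{enumerate}
\item Let $\beta\geq2$ and $m\geq0$. Every solution of \eqref{e:lde} with $P(0)\geq0$ and $P(0)-m\in\ell^2$ exists for all $t\geq0$ and satisfies
\[
\|P(t)-m\|_{\ell^2}\leq\sqrt{5/3}\,\|P(0)-m\|_{\ell^2},\qquad\lim_{t\to\infty}\|P(t)-m\|_{\ell^\infty}=0 .
\]
\item For $\beta\geq2$ there is no drifting party and no nonconstant periodic traveling wave.
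\item For every $0<\beta<2$ there are positive nonconstant periodic traveling waves.
\end{enumerate}
\end{Theorem}

Parts (i) and (ii) follow from one algebraic identity. Part (iii) is a standard Hopf bifurcation argument.

\subsection{A quadratic Lyapunov function}

Write $g_n=P_{n+1}-P_n$ and $d_n=P_{n+1}-2P_n+P_{n-1}$.

\begin{Lemma}\label{l:lyap}
Solutions of \eqref{e:lde} satisfy
\begin{equation}\label{e:lyap}
\frac d{dt}\big(4P_n^2-P_nP_{n+1}\big)=-D_n+K_{n+1}-K_n,
\end{equation}
where $K_n$ is a fixed cubic polynomial in finitely many of the $P_{n+j}$, and
\[
D_n=P_n\big[4d_{n-1}^2+2d_n^2+2d_{n+1}^2-d_n(d_{n-1}+d_{n+1})\big]+(\beta-2)P_n\big[4g_{n-1}^2+g_n^2+g_{n+1}^2+d_n^2\big].
\]
For $\beta\geq2$ and $P\geq0$, we have $D_n\geq P_n(d_{n-1}^2+d_n^2+d_{n+1}^2)$.
\end{Lemma}

\begin{proof}
Take $n=0$, and write $\simeq$ for equality up to index shifts of individual monomials. Such shifts produce only terms of the form $K_1-K_0$. Set
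\[
Z_j=P_0^2P_j,\qquad Y=P_{-1}P_0P_1,\qquad X=P_0(P_{-2}P_1+P_{-1}P_2).
\]
The negative of the left side of \eqref{e:lyap} is
\[
\simeq-(8P_0-P_1-P_{-1})f_0\simeq10(Z_2+Z_{-2})-18Y-X+\beta B,\qquad B=9Z_0-9Z_{-1}-Z_1+Z_{-2}.
\]
Expanding the terms of $D_0$, we find
\begin{align*}
P_0d_0^2&\simeq4Z_0-3Z_1-3Z_{-1}+2Y,\\
P_0d_{\mp1}^2&\simeq Z_0+4Z_{\pm1}-4Z_{\mp1}+Z_{\pm2}+2Z_{\mp2}-4Y,\\
P_0d_0(d_{-1}+d_1)&\simeq-4Z_0+4Z_1+4Z_{-1}-2Z_2-2Z_{-2}-2Y+X,
\end{align*}
and
\[
P_0g_{-1}^2\simeq Z_0+Z_1-2Z_{-1},\qquad P_0g_0^2\simeq Z_0-2Z_1+Z_{-1},\qquad P_0g_1^2\simeq Z_{-1}+Z_{-2}-2Y .
\]
Thus $P_0$ times the first bracket in $D_0$ is $\simeq10(Z_2+Z_{-2})-18Y-X+2B$, and $P_0$ times the second is $\simeq B$. This proves \eqref{e:lyap}. The lower bound follows from $2|d_nd_{n\pm1}|\leq d_n^2+d_{n\pm1}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:large}(i) and (ii)]
Put $q=P-m$ and $V=\sum_n(4q_n^2-q_nq_{n+1})$, so that $3\|q\|_{\ell^2}^2\leq V\leq5\|q\|_{\ell^2}^2$. The summand differs from $4P_n^2-P_nP_{n+1}$ by an affine function of $P_n$ and $P_{n+1}$. By \eqref{e:flux}, it therefore also satisfies \eqref{e:lyap}, with a modified polynomial $K_n$. We sum over $|n|\leq L$ and let $L\to\infty$. The two boundary terms cancel in the limit, because $P_n\to m$ at both ends. Hence
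\[
\dot V=-\sum_nD_n\leq-\sum_n(P_{n-1}+P_n+P_{n+1})d_n^2\leq-\tfrac12\|d\|_{\ell^\infty}^3 .
\]
This gives the $\ell^2$ bound and global existence. The function $\|d(t)\|_{\ell^\infty}$ is Lipschitz and its cube is integrable, so it tends to zero. Averaging $|q_{n+k}+q_{n-k}-2q_n|\leq k^2\|d\|_{\ell^\infty}$ over $1\leq k\leq L$ gives
\[
\|q\|_{\ell^\infty}\leq L^2\|d\|_{\ell^\infty}+L^{-1/2}\|q\|_{\ell^2}.
\]
Letting $t\to\infty$ and then $L\to\infty$ proves (i).

For a traveling wave, \eqref{e:lyap} reads
\[
c\,\big(4Q(\xi)^2-Q(\xi)Q(\xi+1)\big)'=-D(\xi)+K(\xi+1)-K(\xi).
\]
Integrate over a period or, for a drifting party, over $[-L,L]$ with $L\to\infty$. The boundary terms cancel, so $\int D=0$. The lower bound on $D$ then forces $Q(\xi+1)-2Q(\xi)+Q(\xi-1)=0$ for all $\xi$. Each sequence $n\mapsto Q(\xi+n)$ is thus affine and bounded, hence constant. The right side of \eqref{e:tw} vanishes, so $Q$ is constant.
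\end{proof}

\subsection{Periodic waves below the threshold}

\begin{proof}[Proof of Theorem \ref{t:large}(iii)]
We seek $Q(\xi)=1+\alpha U(\sigma\xi)$ with $U(\theta)=\cos\theta+u(\theta)$. Here $u$ lies in the space of real $2\pi$-periodic $H^1$ functions that contain only Fourier modes $|k|\geq2$. With $\Omega=c\sigma$, equation \eqref{e:tw} divided by $\alpha$ becomes
\[
\Omega U'-\mathcal L_\sigma U-\alpha\mathcal N_\sigma(U)=0 .
\]
The term $\mathcal N_\sigma$ is quadratic, and $\mathcal L_\sigma e^{ik\theta}=\lambda(k\sigma)e^{ik\theta}$ with
\[
\lambda(\sigma)=2(1-\cos\sigma)(2\cos\sigma-\beta)+2i\beta\sin\sigma .
\]
The left side is a $C^1$ function of $(u,\Omega,\sigma,\alpha)$ with values in $L^2$, and it has mean zero by \eqref{e:flux}. It vanishes at
\[
u=0,\qquad\alpha=0,\qquad\sigma_0=\arccos(\beta/2),\qquad\Omega_0=2\beta\sin\sigma_0 .
\]
For $|k|\geq2$ we have $|\sin k\sigma_0|<|k|\sin\sigma_0$, so $ik\Omega_0\neq\lambda(k\sigma_0)$. As $\lambda$ is bounded, the derivative in $u$ is an isomorphism onto the modes $|k|\geq2$. The derivative in $(\Omega,\sigma)$ is an isomorphism onto the modes $k=\pm1$, because $\operatorname{Re}\lambda'(\sigma_0)\neq0$. The implicit function theorem gives a solution for every small $\alpha\neq 0$.
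\end{proof}

\section{Discussion}\label{s:disc}

Together with the main theorem of \cite{CBWS}, our results show that drifting parties exist near both ends of the interval $0<\beta<2$, and for no $\beta\geq2$. The relation $m\approx e^{-\pi/4}Me^{-M/c}$ in \eqref{e:back} has a simple interpretation. A site left behind by the party is emptied at a rate given by the population two sites ahead of it. Its total exposure to the party is close to $M/c$, and whatever survives forms the wake. The drift is coherent when the background ahead of the party matches this wake.

The main remaining problem is to connect the two regimes. A continuation argument would have to show that the party neither splits nor broadens without bound at some intermediate bias, and we have no such estimate. Our uniqueness statement is local and does not exclude waves with several humps. It also says nothing about temporal stability, since the contraction $\Phi$ is not the time evolution at the sites of the unstable background.

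\begin{thebibliography}{99}

\bibitem{BN} E. Ben-Naim. Opinion dynamics: rise and fall of political parties. \emph{Europhys. Lett.} 69 (2005), 671--677.

\bibitem{BS} E. Ben-Naim and A. Scheel. Pattern selection and super-patterns in the bounded confidence model. arXiv:1507.01032 (2015).

\bibitem{CBWS} O. Cannon, T. Bondurant, M. Whyte, and A. Scheel. Shifting consensus in a biased compromise model. arXiv:2302.04214 (2023).

\bibitem{CMS} S.-N. Chow, J. Mallet-Paret, and W. Shen. Traveling waves in lattice dynamical systems. \emph{J. Differential Equations} 149 (1998), 248--291.

\bibitem{FS} G. Faye and A. Scheel. Center manifolds without a phase space. \emph{Trans. Amer. Math. Soc.} 370 (2018), 5843--5885.

\bibitem{HK} R. Hegselmann and U. Krause. Opinion dynamics and bounded confidence: models, analysis and simulation. \emph{J. Artif. Soc. Soc. Simul.} 5(3) (2002).

\bibitem{JM} A. J\"ungel and D. Matthes. An algorithmic construction of entropies in higher-order nonlinear PDEs. \emph{Nonlinearity} 19 (2006), 633--659.

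\bibitem{KS} M. Krupa and P. Szmolyan. Extending slow manifolds near transcritical and pitchfork singularities. \emph{Nonlinearity} 14 (2001), 1473--1491.

\bibitem{MRSS} D. Matthes, E.-M. Rott, G. Savar\'e, and A. Schlichting. A structure preserving discretization for the Derrida--Lebowitz--Speer--Spohn equation based on diffusive transport. arXiv:2312.13284 (2023).

\bibitem{PKEK} T. Power, H. Knutsdottir, L. Edelstein-Keshet, and T. Kolokolnikov. Bacterial aggregation in the presence of directed motion. arXiv:2610.02441 (2026).

\bibitem{ZP} O. Zheng and M. A. Porter. Drift behavior in a bounded-confidence opinion model with media influence. arXiv:2606.28318 (2026).

\end{thebibliography}

\end{document}
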